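# Unraveling the Scalar Sector of the Randall-Sundrum Model from Two Higgs Couplings: Exact Inversion and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** I solve the inverse problem of Higgs-radion mixing. At a given radion scale $\Lambda_\phi$, the $ZZ$ and $gg$ couplings of the Higgs boson fix the mixing parameter, the radion mass and the radion couplings uniquely and in closed form. If the whole tower of stabilization scalars mixes, or if only a lower limit on $\Lambda_\phi$ is known, the solution becomes sharp bounds on the mass and couplings of the unseen scalars. A second observed scalar fixes the mixing parameter without Kaluza-Klein gravitons or absolute rates. The bounds also set the accuracy required of a photon-photon collider ($\gamma$C).

---

The Randall-Sundrum (RS) model [1] has an orbifolded fifth dimension, $0\le y\le L$, with metric

$$ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad A(0)=0. \tag{1}$$

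The Standard Model (SM) lives at $y=L$. In the original solution $A=m_0y$. A bulk scalar that stabilizes $L$ [2] makes $A''>0$ and produces a Kaluza-Klein (KK) tower of scalars $\phi_n$ with masses $\mu_n>0$. The lightest, $\phi_0$, is the radion. These fields enter the induced metric through the conformal factor $1+\chi/v_0$, where $v_0=246$ GeV and

$$\chi=\sum_n\gamma_n\phi_n,\qquad \gamma^2\equiv\sum_n\gamma_n^2\equiv \frac{v_0^2}{\Lambda_\phi^2}. \tag{2}$$

By the *minimal model* I mean the usual truncation to $\phi_0$.

The operator $\xi R\,\widehat H^\dagger\widehat H$ [3,4] mixes $\chi$ with the Higgs fluctuation $h_0$. The brane action depends on the $\phi_n$ only through $\chi$, so its quadratic part follows from Eq. (29) of [5] on replacing $\gamma\phi_0$ by $\chi$. With $\zeta\equiv6\xi$,

$$2\mathcal L=[\partial(h_0+\zeta\chi)]^2+\zeta(1-\zeta)(\partial\chi)^2-m_{h_0}^2h_0^2+\sum_n\left[(\partial\phi_n)^2-\mu_n^2\phi_n^2\right]. \tag{3}$$

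Ghosts are absent when

$$\frac1S\equiv\frac1{\gamma^2}+\zeta(1-\zeta)>0. \tag{4}$$

I treat (3) at tree level, without expanding in $\xi$ or $\gamma$, and assume that the resonances are separated by more than their widths.

Building on [5–7], Gunion [8] proposed to determine the minimal model by combining the LHC, the ILC and a $\gamma$C. His procedure takes $\Lambda_\phi$ from observed KK gravitons and reads $\xi$ and $m_\phi$ from numerically computed rates. It does not establish that the answer is unique. Later studies, such as [9,10], constrain the two-state system by scanning its parameters. The mixing of the whole tower was noted as a complication in [11]. Ref. [12] concentrates on the lightest mode, while Ref. [13] keeps the tower but omits the curvature operator. Meanwhile no KK graviton has been found. Below I give the exact inversion, and then drop both the truncation and the need to observe a graviton.

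The first step is to show that $\gamma$ is finite and to identify what it measures. I use the known mode decomposition for arbitrary back-reaction [14,15], in the form of Eqs. (12)–(16) of [15]. Let the Einstein term have coefficient $1/2\kappa^2$. Then $|\gamma_n|=v_0e^{2A(L)}|u_n(L)|$, where the profiles $u_n$ are orthonormal in

$$\langle u,f\rangle=\frac6{\kappa^2}\int_0^Ldy\;e^{2A}\left(\frac{u'f'}{A''}+2uf\right). \tag{5}$$

They obey $\langle u_n,f\rangle=\mu_n^2(u_n,f)$, where $(\,,)$ is a weighted $L^2$ product with boundary terms. I assume, as in [15], that these boundary terms are non-negative. The $u_n$ are then complete for $(\,,)$. A function orthogonal to all $u_n$ in (5) is also orthogonal to them in $(\,,)$, so they are complete for (5) too.

Define

$$I(y)=\int_0^ye^{-2A}dy',\qquad U=A'I+\tfrac12e^{-2A}.$$

Differentiation gives $U'=A''I$ and $(e^{2A}I)'=2e^{2A}U$. Integrating (5) by parts therefore gives $\langle U,f\rangle=Cf(L)$, with $C=6e^{2A(L)}I(L)/\kappa^2$. Parseval's identity for $U$ now reads $C^2\sum_nu_n(L)^2=CU(L)$. Since $M_{Pl}^2=2I(L)/\kappa^2$,

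$$\frac1{\Lambda_\phi^2}=\frac16\left[\kappa^2A'(L)\,e^{2A(L)}+\frac1{M_{Pl}^2}\right]. \tag{6}$$

Thus *for any back-reaction, $\gamma$ is finite and measures the slope of the warp factor at our brane.* For $A=m_0y$, Eq. (6) reduces exactly to the familiar $\Lambda_\phi=\sqrt6M_{Pl}e^{-m_0L}$. Related completeness relations, for scalar couplings to KK gravitons, appear in [15,16].

Next come the observables. Write $h_0=\sum_id_is_i$ and $\chi=\sum_ir_is_i$, where the $s_i$ are canonical eigenstates of mass $m_i$. Relative to a SM Higgs boson, the $f\bar f$ and $VV$ couplings of $s_i$ are

$$g_i=d_i+r_i. \tag{7}$$

The anomalous $gg$ and $\gamma\gamma$ couplings are proportional to $r_i$. Let $R_{igg}$ be $\Gamma(s_i\to gg)/\Gamma(s_i\to b\bar b)$ divided by its SM value at the same mass, and define $R_{i\gamma\gamma}$ likewise. The one-loop amplitudes of [5] give

$$R_{igg}=|1+K_gx_i|^2,\qquad R_{i\gamma\gamma}=|1+K_\gamma x_i|^2,\qquad x_i\equiv r_i/g_i. \tag{8}$$

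Here $K_g=-14/\sum_qF_{1/2}$ and $K_\gamma=\frac{11}3/\sum_je_j^2N_c^jF_j$. The standard loop functions tend to $F_{1/2}=-4/3$ and $F_1=7$ for heavy loop particles. At 125 GeV the top and $W$ loops give $K_g\simeq10.2$ and $K_\gamma\simeq0.57$.

Each equation in (8) has two roots, whose sum is $-2\,{\rm Re}(1/K)$. The two ratios therefore fix $x_i$ uniquely whenever ${\rm Re}(1/K_g)\ne{\rm Re}(1/K_\gamma)$. The $e^+e^-\to Zs_i$ rate supplies $g_i^2$. Hence $d_i$ and $r_i$ are measurable, up to a common and irrelevant sign.

These couplings obey simple identities. Rotate the $\phi_n$ so that $\chi/\gamma$ is one of the fields. Eq. (3) then shows that $h_0+\zeta\chi$ and $\chi/\sqrt S$ are two members of a canonical basis. That basis is related to the $s_i$ by an orthogonal transformation. This remains true for an infinite tower: the kinetic matrix is a positive finite-rank perturbation of the identity and $\mu_n\to\infty$, so there is a complete discrete set of eigenstates. Setting

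$$t_i\equiv d_i+\zeta r_i=g_i-(1-\zeta)r_i,$$

we obtain

$$\sum_it_i^2=1,\qquad \sum_it_ir_i=0,\qquad \sum_ir_i^2=S. \tag{9}$$

In particular, $\sum_it_id_i=\sum_it_ig_i=1$. The $h_0$ field equation, $\Box(h_0+\zeta\chi)+m_{h_0}^2h_0=0$, gives one more relation for every state:

$$m_i^2\,t_i=m_{h_0}^2\,d_i. \tag{10}$$

*Eqs. (9) and (10) are the only constraints that the form of (3) imposes.* To prove this, take any finite set of positive masses and real couplings that satisfies them, with $1/\gamma^2\equiv1/S-\zeta(1-\zeta)>0$. Start from free fields $s_i$, and define $h_0=\mathbf d\cdot\mathbf s$ and $\chi=\mathbf r\cdot\mathbf s$. Let $\mathbf s_\perp$ be the part of $\mathbf s$ orthogonal to $\mathbf t$. Then

$$\chi=\mathbf r\cdot\mathbf s_\perp,\qquad \mathbf s=h_0\mathbf t+\mathbf w,\qquad \mathbf w\equiv\mathbf s_\perp+\zeta\chi\,\mathbf t.$$

Since $\mathbf d\cdot\mathbf t=1$, we have $\mathbf d\cdot\mathbf w=0$. Eq. (10) then gives

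$$\sum_im_i^2s_i^2=m_{h_0}^2h_0^2+\sum_im_i^2w_i^2,$$

so $h_0$ has no mass mixing with $\mathbf s_\perp$. The kinetic form equals the first two terms of (3) plus $(\partial\mathbf s_\perp)^2-\zeta(1-\zeta)(\partial\chi)^2$. This remainder is positive, being $(\partial\chi)^2/\gamma^2$ plus the canonical terms orthogonal to $\mathbf r$. Diagonalizing it together with $\sum_im_i^2w_i^2$ defines the $\phi_n$ and reproduces (3).

Now suppose that only the Higgs boson $h$ has been observed. Drop the index on $g,r,d,t$ for this state, and choose $g>0$. I assume $r\neq0$, so that there is an anomalous coupling. I also assume $d=g-r>0$, since otherwise $R_{hgg}>100$. Eq. (10) gives $t>0$. Eq. (9) gives $t<1$, because $t=1$ would force $r=0$. The number $t$ is not directly measured, and finding it is equivalent to finding $\xi$:

$$\zeta r=t-d,\qquad (1-\zeta)r=g-t. \tag{11}$$

Let a prime denote a sum over all states except $h$. Three consequences of (9) and (10) control these unseen states.

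First, apply the Cauchy-Schwarz inequality to $\sum't_ir_i=-tr$. This gives $t^2r^2\le(1-t^2)(S-r^2)$, or $r^2/S\le1-t^2$. By (4) and (11), $r^2/S=r^2/\gamma^2+(t-d)(g-t)$. The terms in $t^2$ cancel, leaving

$$t\le t_*\equiv\frac{1+gd-r^2/\gamma^2}{g+d}. \tag{12}$$

Second, let $M$ be the mass of the lightest other scalar with $(d_i,r_i)\neq(0,0)$. Then $M^2$ cannot exceed the mean of the $m_i^2$ with weights $t_i^2$. Eq. (10) gives $\sum't_i^2m_i^2=m_{h_0}^2(1-td)$ and $m_{h_0}^2=m_h^2t/d$. Hence

$$\frac{M^2}{m_h^2}\le Y(t)\equiv\frac{t\,(1-td)}{d\,(1-t^2)}. \tag{13}$$

Third, the Cauchy-Schwarz inequality for $\sum't_ig_i=1-tg$ bounds the total $VV$ strength of the other scalars:

$$G^2\equiv{\sum_i}'g_i^2\ \ge\ P(t)\equiv\frac{(1-gt)^2}{1-t^2}. \tag{14}$$

In the minimal model each primed sum has one term, so (12)–(14) are equalities. Thus *at given $\Lambda_\phi$, the two couplings of the $h$ determine the minimal model uniquely:*

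$$\xi=\frac{t_*-d}{6r},\qquad m_\phi^2=m_h^2\,Y(t_*),\qquad g_\phi=\frac{1-gt_*}{\sqrt{1-t_*^2}},\qquad r_\phi=\frac{-r\,t_*}{\sqrt{1-t_*^2}}. \tag{15}$$

*A solution exists if and only if $0<t_*<\min(1,1/d)$.* Necessity follows from $0<t<1$ and $m_\phi^2>0$. For sufficiency, note that (15) satisfies (9) and (10) with $t_\phi=\sqrt{1-t_*^2}$ and $S=r^2/(1-t_*^2)$, so the construction above applies.

In this case $t$ is the $\cos\theta$ of [5]. As a check, take $m_h=120$ GeV, $\Lambda_\phi=5$ TeV, $\xi=1$ and $m_\phi=200$ GeV. Direct diagonalization gives $g=0.93489$ and $r=0.00952$. From these, Eqs. (12) and (15) return $t_*=0.98249$, $\xi=1.00$ and $m_\phi=200$ GeV.

Ref. [8] observed that $R_{hgg}$ alone cannot separate a light radion with $\xi<0$ from a heavy one with $\xi>0$. Eq. (15) settles the choice. Since $Y(t)>1$ exactly when $t>d$,

$$m_\phi>m_h\iff d^2+\frac{r^2}{\gamma^2}<1,\qquad {\rm sign}\,\xi={\rm sign}\,[\,r\,(m_\phi-m_h)\,]. \tag{16}$$

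For $(1-d)^2\ll r^2/\gamma^2\ll1$, the mass formula simplifies to $m_\phi^2\simeq m_h^2\left[\frac12+(1-d)\gamma^2/r^2\right]$.

I now restore the tower and allow $\Lambda_\phi$ to be unknown. There are two cases.

If $d\ge1$, then $2t<d(1+t^2)$, which is equivalent to $Y(t)<1/2$. Thus *$d\geq1$ implies a scalar lighter than $m_h/\sqrt2\simeq88$ GeV, for any $\xi$, $\Lambda_\phi$ and tower.*

If $d<1$, then

$$Y'(t)=\frac{1-2dt+t^2}{d\,(1-t^2)^2}>0,$$

and $Y$ maps $(0,1)$ onto $(0,\infty)$. The equation $Y(t)=z\equiv M^2/m_h^2$ has one root in this interval,

$$t_M=\frac{2zd}{1+\sqrt{1+4z(z-1)d^2}}. \tag{17}$$

Eqs. (12) and (13) say that $t_M\le t\le t_*$. This proves the central result: *for every $\xi$ and every tower,*

$$\frac{r^2\Lambda_\phi^2}{v_0^2}\ \le\ 1+gd-(g+d)\,t_M. \tag{18}$$

Whenever the right side is positive, the minimal model with $m_\phi=M$ attains equality. This bound on $\Lambda_\phi$ in terms of $g$, $r$ and $M$ is therefore the best possible.

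A lower limit $\Lambda_\phi\ge\Lambda_{\min}$ is enough to use (18). Put $\bar\gamma=v_0/\Lambda_{\min}$, and let $\bar t$ be the value of $t_*$ at $\gamma=\bar\gamma$. Since $t_*$ increases with $\gamma$, we have $t\le\bar t$. Moreover, $\bar t<1$ exactly when $r^2>\bar\gamma^2(1-g)(1-d)$. *Under this condition a second scalar must exist, with*

$$M\le m_h\sqrt{Y(\bar t\,)}. \tag{19}$$

The minimal model at $\Lambda_\phi=\Lambda_{\min}$ attains this mass. If the condition fails, there is no mass bound, because minimal models with $t\to1$ are allowed.

A large mass gap, however, requires large couplings. We have

$$P'(t)=\frac{2(1-gt)(t-g)}{(1-t^2)^2},$$

so $P$ increases for $t\ge\min(g,1/g)$. Together with $t\geq t_M$, this gives a bound that does not involve $\Lambda_\phi$:

$$G^2\ge\frac{(1-g\,t_M)^2}{1-t_M^2}\qquad\text{if }\ t_M\ge\min(g,1/g). \tag{20}$$

The minimal model again attains equality. The known sum rule $g_h^2+g_\phi^2\ge1$ [5] gives only $G^2\ge1-g^2$. For $|r|\ll1-g\ll1$ and $z>1$, Eq. (20) is stronger by the factor $z^2/(2z-1)$. For example, $g=0.99$ and $M=500$ GeV require $G^2\gtrsim0.16$, compared with $0.02$. With a tower, this strength may be shared among several states, so (20) does not by itself guarantee that any one of them is detectable.

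I turn next to the colliders, taking $m_h=125$ GeV. For $m_0/M_{Pl}=0.1$, the value used in [8], ATLAS excludes a first KK graviton below $m_1=4.5$ TeV [17]. At small back-reaction $m_1=3.83\,(m_0/M_{Pl})\Lambda_\phi/\sqrt6$, so that $\gamma<0.0086$. At large back-reaction the limit must instead be translated using (6) for the geometry in question. The numbers below are evaluations of the formulas above with $\bar\gamma=0.0086$ and $K_g=10.2$.

Suppose that no scalar is lighter than the $h$. Then $d<1$ and $t_M\ge d$, so (18) gives $r^2/\gamma^2\le1-d^2$. Dividing by $g^2$ yields

$$(1-x_h)^2+\frac{x_h^2}{\bar\gamma^2}\le\frac1{g^2}. \tag{21}$$

Table 1 shows the resulting range of $R_{hgg}$.

| Lower limit on $g$ | Allowed $R_{hgg}-1$ |
|---|---|
| 0.95 | $-5.5\%$ to $+6.0\%$ |
| 0.99 | $-2.3\%$ to $+2.7\%$ |
| 0.998 | $-1.0\%$ to $+1.3\%$ |

*Table 1: The range of $R_{hgg}$ over all $\xi$ and all towers with $M\ge m_h$ and $\gamma\le0.0086$.*

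In this regime the 10–20% accuracy anticipated in [8] cannot reveal the mixing. *Percent accuracy or better is required.* A deviation outside the tabulated range would imply a scalar lighter than the $h$, or else exclude (3) with $\gamma\le\bar\gamma$.

A $\gamma$C based on an X-ray laser could measure $R_{hgg}$ without LHC input. Ref. [18] expects about $9.5\times10^4$ decays to $gg$ and $6.4\times10^5$ to $b\bar b$ before cuts. The ideal counting error on their ratio is 0.35%. Efficiencies, backgrounds and theory errors will increase it, and I do not estimate them here.

To illustrate what such data would imply, take $g=0.995$ and $R_{hgg}=1.010$. Then $r=4.87\times10^{-4}$ and $\bar t=0.99841$, so Eq. (19) requires a second scalar below 187 GeV. In the minimal model with $\gamma=\bar\gamma$, it has this mass, with $\xi=1.33$ and $g_\phi^2=0.014$. With real data, the bound should be maximized over the confidence region of $(g,r)$.

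The formulas also show what the $\gamma$C is needed for. The reconstruction uses only $g$ and $R_{hgg}$, from any machine. The second root of $R_{hgg}\simeq1$, at $x_h\simeq-0.2$, causes no ambiguity: for $g\simeq1$, the condition $t_*>0$ would then demand $\Lambda_\phi<2$ TeV. The special contribution of the $\gamma$C is a precise $R_{h\gamma\gamma}$. By (8), this provides a test that is independent of $\xi$, $\Lambda_\phi$ and the tower:

$$\sqrt{R_{h\gamma\gamma}}-1\simeq0.056\left(\sqrt{R_{hgg}}-1\right). \tag{22}$$

The predicted $\gamma\gamma$ shift is so small that (22) is in practice a null test.

Finally, suppose that a second scalar $\phi$ is observed. In the minimal model with $d<1$, its mass replaces the KK graviton as an input. Eq. (17) with $M=m_\phi$ gives $t$, Eq. (11) gives $\xi$, and equality in (18) gives $\Lambda_\phi$. The values of $g_\phi$ and $r_\phi$ in (15) are then two tests. The condition $d<1$ is automatic for $m_\phi\ge m_h/\sqrt2$.

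If $x_\phi$ is measured as well, the truncation is unnecessary. Define $\rho_i=r_i/d_i=x_i/(1-x_i)$ for states with $d_i\ne0$. Eq. (10) says that $m_i^2(1+6\xi\rho_i)$ is the same for all of them. Therefore

$$\xi=\frac16\,\frac{m_\phi^2-m_h^2}{m_h^2\rho_h-m_\phi^2\rho_\phi}. \tag{23}$$

*This determines $\xi$ from masses and ratios of widths alone, however many other scalars remain unseen.* Here $x_\phi$ need not be small, and $R_{\phi\gamma\gamma}$ selects the correct root of $R_{\phi gg}$. Every further scalar must give the same $\xi$.

Eq. (9) also gives $\sum g_ir_i=(1-\zeta)S$ and $\sum g_i^2=1+(1-\zeta)^2S$. The second relation extends the sum rule of [5] to the tower. Eliminating the parameters leaves

$$\Big(\sum_ig_i^2-1\Big)\sum_ir_i^2=\Big(\sum_ig_ir_i\Big)^2. \tag{24}$$

Only the kinetic terms enter (24), so it survives additional mass mixing of the kind studied in [13]. Eq. (10) in general does not. The two relations can therefore distinguish the two sources of mixing.

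To summarize, the parameter determination proposed in [8] has the unique closed-form solution (15). With the full scalar tower, this solution becomes the sharp bounds (18)–(20), in which $\Lambda_\phi$ is given exactly by (6). A null search for KK gravitons, combined with a large enough anomalous $hgg$ coupling, then places an upper limit on the mass of a second scalar. If that scalar is found and its width ratios are measured, Eq. (23) gives $\xi$ without any knowledge of $\Lambda_\phi$. These results are exact for (3) at tree level. An analysis at the per-mille level will need radiative corrections to them and to (8).

## Acknowledgment

The problem and the observable $R_{hgg}$ are taken from [7,8], and the two-state formalism from [3–5]. The step leading to (12) is the argument behind the classical Chebyshev-Cantelli inequality. Bounding a mass by positivity in a sum rule is a standard device; Ref. [19] uses it to bound scalar masses in terms of KK graviton masses.

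## References

1. L. Randall and R. Sundrum, hep-ph/9905221.
2. W. D. Goldberger and M. B. Wise, hep-ph/9907447.
3. G. F. Giudice, R. Rattazzi and J. D. Wells, hep-ph/0002178.
4. C. Csáki, M. L. Graesser and G. D. Kribs, hep-th/0008151.
5. D. Dominici, B. Grzadkowski, J. F. Gunion and M. Toharia, hep-ph/0206192.
6. M. Battaglia, S. De Curtis, A. De Roeck, D. Dominici and J. F. Gunion, hep-ph/0304245.
7. D. Asner *et al.*, hep-ph/0208219.
8. J. F. Gunion, hep-ph/0410379.
9. H. Kubota and M. Nojiri, arXiv:1404.3013.
10. A. Chakraborty, U. Maitra, S. Raychaudhuri and T. Samui, arXiv:1701.07471.
11. B. Grzadkowski and J. F. Gunion, hep-ph/0304241.
12. B. M. Dillon, D. P. George and K. L. McDonald, arXiv:1605.03087.
13. E. E. Boos, V. E. Bunichev, M. A. Perfilov, M. N. Smolyakov and I. P. Volobuev, arXiv:1505.05892.
14. L. Kofman, J. Martin and M. Peloso, hep-ph/0401189.
15. R. S. Chivukula, D. Foren, K. A. Mohan, D. Sengupta and E. H. Simmons, arXiv:2206.10628.
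16. R. S. Chivukula, E. H. Simmons and X. Wang, arXiv:2207.02887.
17. ATLAS Collaboration, arXiv:2102.13405.
18. U. S. Qureshi, T. Barklow and A. Schwartzman, arXiv:2605.16756.
19. F. Bertucci, J. Bonifacio and K. Hinterbichler, arXiv:2608.05273.
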